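\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theor}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Convex decompositions of quantum channels]{Asymptotically minimal convex decompositions of quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study decompositions of a quantum channel with input dimension $n$ and output dimension $m$ into generalized extreme channels, i.e.,\ channels of Choi rank at most $n$. In general at least $m$ terms are needed, and the weak Ruskai--Audenaert conjecture says that $m$ terms suffice. We prove that $m+O(m/n+n\log^{10}(2n))$ terms suffice for every channel. Hence the conjecture holds asymptotically when $n\to\infty$ and $m$ grows faster than $n\log^{10}n$. For channels on a $d$-level system we obtain $O(d\log^5d)$ terms, in place of the quadratic number given by facial reduction. The decompositions are exact. They come from a theorem on positive matrices subject to arbitrary linear constraints, which also covers unital channels and states with fixed marginals.
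\end{abstract}

\maketitle

\section{Introduction}

A quantum channel is a completely positive trace-preserving map $\Phi:M_n\to M_m$ between matrix algebras. The channels form a compact convex set whose extreme points have Choi rank at most $n$ \cite{choi}. The channels of Choi rank at most $n$ are called {\it generalized extreme}, since they make up the closure of the set of extreme points \cite{ruskai}. They have a Stinespring dilation with an $n$-dimensional environment, whereas a general channel needs dimension $nm$. A convex decomposition into such channels therefore replaces part of the environment by classical randomness, and this is used in the design of quantum circuits \cite{wangsanders}.

Let $c(n,m)$ be the least number such that every channel $M_n\to M_m$ is a convex combination of $c(n,m)$ generalized extreme channels. Counting ranks gives $c(n,m)\geq m$. In 2007 Ruskai and Audenaert conjectured that $m$ terms always suffice, even with equal weights \cite[Section 2]{ruskai}. Following \cite{kumarwolf}, we call the equality $c(n,m)=m$ the weak form of the conjecture, and the statement with equal weights the strong form.

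The strong form holds for $n=1$ and for $m=2$ \cite{rsw,ruskai}. Kumar and Wolf \cite{kumarwolf} have recently proved it for $n=2$, for classical-to-quantum and quantum-to-classical channels, and for a set of channels of positive measure. They also proved that $c(3,3)=3$. Much less is known about all channels in large dimensions; see \cite{itencolbeck,kumarwolf} for discussions and upper bounds. Carath\'eodory's theorem gives $n^2(m^2-1)+1$ terms. Passing repeatedly to a smaller face, as in \cite{itolourenco}, gives $nm$ terms, because the rank drops at every step. To our knowledge, no general bound of smaller order than $nm$ has been available.

We prove that, with an absolute constant $C$,
\begin{equation}\label{main}
c(n,m)\le m+C\Big(\frac mn+n\log^{10}(2n)\Big),\qquad c(d,d)\le Cd\log^5(2d).
\end{equation}
Thus $c(n,m)=(1+o(1))m$ when $n\to\infty$ and $m/(n\log^{10}n)\to\infty$, and $c(d,d)=d^{1+o(1)}$. We do not prove the exact equality $c(n,m)=m$, and our weights are not equal.

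The difficulty is that all terms must lie in the face generated by $\Phi$. On this face the trace-preservation constraints can be arbitrarily degenerate, and rank $n$ is just what the Barvinok--Pataki bound \cite{barvinok,pataki} provides, with nothing to spare. We construct solutions of rank $n$ which nevertheless have small norm and can be deformed in most directions. Each has two parts. The first has small trace and is obtained from a fixed point version of the Barvinok--Pataki bound, where we use the dimension count for a generic objective known from \cite{aho,bvb}. The second is a sum of Gaussian steps almost orthogonal to the gradients of the constraints, in the spirit of \cite{lovettmeka}. These steps work when the sum of squares of an orthonormal basis of the constraints is small, a type of condition introduced by Barvinok and Rudelson \cite{barvinokrudelson}. We enforce it by a matrix scaling similar to Lewis weights \cite{lewis,cohenpeng}.

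Section \ref{def} fixes the notation. Section \ref{fixed} contains the fixed point argument and the scaling (Lemma \ref{fp} and Proposition \ref{scaling}). In Section \ref{stable} we construct the deformable solutions (Theorem \ref{stablethm}). In Section \ref{decomp} we use them to lower the rank in two ways (Propositions \ref{halving} and \ref{projection}) and obtain the general decomposition result, Theorem \ref{general}. The bounds \eqref{main} follow in Theorem \ref{channels} of Section \ref{quantum}. The norm estimates for Gaussian matrices are collected in the appendix.

\section{Notations and definitions}\label{def}

All matrix spaces are regarded as real Euclidean spaces with $\ip XY=\mathrm{Re}\tr[X^*Y]$. The corresponding norm is $\|\cdot\|_2$, and $\|\cdot\|$ is the operator norm. We denote the space of Hermitian $f\times f$ matrices by $\mc H_f$. We write $a\lesssim b$ or $a=O(b)$ for a bound with an absolute constant; for matrices, $O(b)$ refers to the operator norm.

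\begin{defi}
For a real subspace $\mc L$ of Hermitian matrices, let
$$
\mc C(\mc L)=\{G\geq0\,|\,\ip ZG=0\ \text{for all}\ Z\in\mc L\}.
$$
We denote by $\kappa(n,f)$ the least number such that, whenever $\dim\mc L\le n^2$, every $R\in\mc C(\mc L)$ of rank at most $f$ is a sum of at most $\kappa(n,f)$ elements of $\mc C(\mc L)$ of rank at most $n$.
\end{defi}

\begin{rem}\label{whiten}
If $R\in\mc C(\mc L)$ has rank $f$, write $R=TT^*$ where $T$ has $f$ columns. The map $G\mapsto TGT^*$ preserves rank and order, takes $\mc C(T^*\mc LT)$ into $\mc C(\mc L)$, and takes $I$ to $R$. Hence, when decomposing $R$, we may assume that $\mc L\subset\mc H_f$ and $R=I$.
\end{rem}

Let $V$ be a positive semidefinite quadratic form on $\mc L$. A {\it $V$-basis} is a family $(Z_\beta)$ in $\mc L$ which represents an orthonormal basis of $\mc L/\ker V$. For a linear matrix-valued map $N$ on $\mc L$ which vanishes on $\ker V$, put
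$$
S(N,V)=\sum_\beta N(Z_\beta)N(Z_\beta)^*.
$$
The number $x^*S(N,V)x$ is the squared Hilbert--Schmidt norm of $Z\mapsto N(Z)^*x$ on $\mc L/\ker V$. It follows that $S(N,V)$ does not depend on the basis, and that
\begin{itemize}
\item[(S1)] $S(N,V')\le a^{-1}S(N,V)$ if $V'\geq aV$ with $a>0$,
\item[(S2)] $N\mapsto\|S(N,V)\|^{1/2}$ satisfies the triangle inequality,
\item[(S3)] $\tr S(N,V)\le\dim\mc L$ if $\|N(Z)\|_2^2\le V(Z)$ for all $Z$.
\end{itemize}

\begin{rem}\label{contraction}
Let $\omega$ be a symmetric bilinear map from a Euclidean space to itself, of norm at most $b$, and let $\|\eta\|_2\le1/(8b)$. The map $w\mapsto\eta-\omega(w,w)$ preserves the ball of radius $1/(4b)$ and has Lipschitz constant at most $1/2$ there. Its fixed point depends continuously on $\eta$ and satisfies
$$
w=\eta-\omega(w,w),\qquad\|w\|_2\le\tfrac43\|\eta\|_2,\qquad\|w-\eta\|_2\le2b\|\eta\|_2^2.
$$
\end{rem}

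\section{Fixed points of low rank}\label{fixed}

The next lemma says that the Barvinok--Pataki bound remains valid when the prescribed values of the constraints depend continuously on the solution.

\begin{lemma}\label{fp}
Let $\mc L\subset\mc H_f$ be a subspace with $I\in\mc L$ and $\dim\mc L<(r+1)^2$, where $r\in\mb N$. Let $\mc D=\{G\geq0\,|\,\tr G\le s\}$ with $s>0$, and let $\mc K$ be a nonempty compact convex set of finite dimension. Suppose that $\varphi:\mc D\times\mc K\to\mc D$ and $\psi:\mc D\times\mc K\to\mc K$ are continuous and that the values of $\varphi$ are positive definite. Then there is $(G,y)\in\mc D\times\mc K$ such that
$$
\rank G\le r,\qquad G-\varphi(G,y)\perp\mc L,\qquad\psi(G,y)=y.
$$
\end{lemma}

\begin{proof}
The Hermitian matrices whose kernel has dimension greater than $r$ form a semialgebraic set which is empty or has dimension $f^2-(r+1)^2$. Its sum with $\mc L$ has dimension less than $f^2$. Hence there is $F\in\mc H_f$ such that every element of $F+\mc L$ has a kernel of dimension at most $r$.

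For $\eps>0$ and a positive definite $P\in\mc D$, let $G_\eps(P)$ minimize $\ip FG-\eps\log\det G$ among the positive definite $G$ with $G-P\perp\mc L$. All such $G$ have the trace of $P$, so the minimizer exists and belongs to $\mc D$. The Hessian of the objective is positive definite. Hence the minimizer is unique and, by the implicit function theorem, continuous in $P$.

By Brouwer's theorem, $(G,y)\mapsto\big(G_\eps(\varphi(G,y)),\psi(G,y)\big)$ has a fixed point $(G,y)$. Put $P=\varphi(G,y)$ and $Y=\eps G^{-1}$. The condition for the minimum is $Y\in F+\mc L$, so that
$$
\ip YP=\ip YG+\ip F{P-G}=\eps f+\ip F{P-G}.
$$
By compactness, $\varphi$ is bounded below by a positive multiple of $I$. Thus $Y$ stays bounded as $\eps\to0$. A limit point of $(G,y,Y)$ satisfies the last two assertions, as well as $Y\in F+\mc L$ and $YG=0$. Hence $\rank G\le r$.
\end{proof}

We record two standard facts.

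\begin{lemma}\label{easy}
(a) One has $\kappa(n,f)\le f$.

(b) If $\dim\mc L\le n^2$, every element of $\mc C(\mc L)$ of rank $f$ is a sum of two elements of $\mc C(\mc L)$ of rank at most $f/2+n$.
\end{lemma}

\begin{proof}
Assume that the element to be decomposed is $I$.

(a) Lemma \ref{fp} for $\mc L+\mb RI$ and $\varphi\equiv I$ gives a nonzero $G\in\mc C(\mc L)$ of rank at most $n$. The matrix $I-G/\|G\|\in\mc C(\mc L)$ has rank less than $f$, and we use induction.

(b) Let $D$ be an extreme point of $\{D\in\mc H_f\,|\,D\perp\mc L+\mb RI,\ \|D\|\le1\}$, and suppose that $k$ of its eigenvalues lie in $(-1,1)$. No nonzero Hermitian matrix supported on their spectral subspace is orthogonal to $\mc L+\mb RI$. Hence $k^2\le n^2+1$ and $k\le n$. Since $\tr D=0$, each of the eigenvalues $\pm1$ has multiplicity at most $f/2$. The matrices $(I\pm D)/2$ are as required.
\end{proof}

Given $M\in\mb C^{f\times n}$ and $0\le B\le I$, we use the following notation for $Z\in\mc L$:
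\begin{equation}\label{ANQV}
\begin{aligned}
A(Z)&=BZB,&\qquad Q(Z)&=\|A(Z)\|_2^2,\\
N(Z)&=BZM,& V(Z)&=Q(Z)+\|N(Z)\|_2^2.
\end{aligned}
\end{equation}

\begin{prop}\label{scaling}
Let $I\in\mc L\subset\mc H_f$, $\dim\mc L<(n+1)^2$, and $\lambda>0$. There are $M\in\mb C^{f\times n}$ and $0\le B\le I$ such that
\begin{itemize}
\item[{\rm(i)}] $MM^*+B^2-I\perp\mc L$,
\item[{\rm(ii)}] $\|M\|_2^2=\tr[I-B^2]\le2\lambda^{-1}\dim\mc L$,
\item[{\rm(iii)}] $S(A,Q)\le\lambda I$ and $S(N,V)\le\lambda I$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $0<\eps\le1$, and let $s=2f$ and $\mc K=\{\Sigma\,|\,0\le\Sigma\le I\}$. For $(G,\Sigma)\in\mc D\times\mc K$, define positive definite forms on $\mc L$ by
$$
Q_\eps(Z)=\tr[Z\Sigma Z\Sigma]+\eps\|Z\|_2^2,\qquad V_\eps(Z)=Q_\eps(Z)+\tr[Z\Sigma ZG].
$$
With a $Q_\eps$-basis $(Z_\alpha)$ and a $V_\eps$-basis $(Z'_\beta)$, put
$$
W=\sum_\alpha Z_\alpha\Sigma Z_\alpha+\sum_\beta Z'_\beta GZ'_\beta\geq0.
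$$
This matrix is independent of the bases and continuous in $(G,\Sigma)$. Apply Lemma \ref{fp} with $r=n$ and
$$
\varphi(G,\Sigma)=(1+\eps)I-\Sigma,\qquad\psi(G,\Sigma)=(I+W/\lambda)^{-1}.
$$
Write the resulting pair as $G=MM^*$ and $\Sigma=B^2$ with $B\geq0$. Then $MM^*+B^2-(1+\eps)I\perp\mc L$, and the equation $\psi(G,\Sigma)=\Sigma$ gives
$$
S(A,Q_\eps)+S(N,V_\eps)=BWB=\lambda(I-B^2).
$$
Both terms on the left are therefore at most $\lambda I$, and (S3) gives $\lambda\tr[I-B^2]\le2\dim\mc L$.

Now take a limit point of $(M,B)$ as $\eps\to0$. Assertion (i) is clear, and (ii) follows because $I\in\mc L$. For (iii), fix a $Q$-basis for the limit and apply the Gram--Schmidt procedure to it with respect to $Q_\eps$. The resulting families converge to the given one, and each is part of a $Q_\eps$-basis. Hence $S(A,Q)\le\lambda I$. The same argument applies to $S(N,V)$.
\end{proof}

\section{Stable solutions}\label{stable}

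{\it From here to the end of the proof of Proposition \ref{projection}, and in the appendix, we assume that $n$ exceeds a sufficiently large absolute constant $n_0$ and that $n\le f\le n^5$.} We put
$$
\ell=\log n,\qquad h=f/n.
$$

Let $\Gamma\in\mb C^{f\times n}$ be the centered Gaussian matrix with $\E\ip W\Gamma^2=\|W\|_2^2/(2n)$ for all $W$, so that $\E\,\Gamma\Gamma^*=I$. We call a centered Gaussian matrix $\Delta$ {\it dominated} if $\E\ip W\Delta^2\le\|W\|_2^2/(2n)$ for all $W$. The image of $\Gamma$ under a real linear contraction is dominated.

Suppose that $\dim\mc L\le2n^2$ and that $A$ and $Q$ are as in \eqref{ANQV}, with $S(A,Q)\le\lambda I$ and $1\le\lambda\le n$. Fix a $Q$-basis $(Z_\alpha)$ and write $A_\alpha=A(Z_\alpha)$. The $A_\alpha$ are orthonormal and $\sum_\alpha A_\alpha^2\le\lambda I$. We use two seminorms on $\mb C^{f\times n}$:
$$
\gamma(W)=\sup_{Q(Z)\le1}\|A(Z)W\|_2,\qquad\rho(W)=\Big\|\sum_\alpha A_\alpha WW^*A_\alpha\Big\|^{1/2}.
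$$
The labels (G1)--(G6) refer to Lemma \ref{gauss} in the appendix.

\begin{lemma}\label{step}
Let $N':\mc L\to\mb C^{f\times n}$ be linear, put $V'(Z)=Q(Z)+\|N'(Z)\|_2^2$, and suppose that $S(N',V')\le\mu I$ with $\ell\lambda\le\mu\le n$. Let $N'_\beta$ be the values of $N'$ on a $V'$-basis. Given $0\le\Theta\le\frac45I$ and a traceless $\Xi\in\mc H_n$ with $\|\Xi\|\le\frac14$, define
$$
\Delta^0=\Theta^{1/2}\Gamma(I+\Xi)^{1/2},\qquad\Delta^1=\sum_\beta\ip{N'_\beta}{\Delta^0}N'_\beta,\qquad\Delta=\Delta^0-\Delta^1.
$$
Then $\Delta^0$ and $\Delta$ are dominated and $\E\|\Delta^1\|_2^2\le n$. Moreover, there is an absolute constant $C_0\geq1$ such that, with $\vartheta=C_0\sqrt{\ell\mu/n}$, the following hold together with probability at least $1/2$.
\begin{itemize}
\item[{\rm(i)}] There is $R\in\mc H_f$ with $\|R\|\le\vartheta$ such that, for all $Z\in\mc L$,
$$
2\ip{N'(Z)}\Delta+\ip\Delta{A(Z)\Delta}=\ip{A(Z)}{\Theta+R}.
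$$
\item[{\rm(ii)}] For all $Z\in\mc L$,
$$
\|N'(Z)+A(Z)\Delta\|_2^2\geq\|N'(Z)\|_2^2+\tr[A(Z)^2\Theta]-\vartheta\sqrt{V'(Z)Q(Z)}.
$$
\item[{\rm(iii)}] $\|\Delta\|\le C_0\sqrt{\ell h}$, $\ \gamma(\Delta)\le C_0\sqrt\ell$, and $\rho(\Delta)\le C_0\sqrt{\ell\lambda}$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $\Delta^0$ is dominated and $\E\,\Delta^0(\Delta^0)^*=\Theta$. The map $N'$ induces a contraction $T$ from the Euclidean space $\mc L/\ker V'$ to $\mb C^{f\times n}$, and $\Delta=(1-TT^*)\Delta^0$. Hence $\Delta$ is dominated.

The coefficients of $\Delta^1$ have covariance at most $I/(2n)$, so that $\E\,\Delta^1(\Delta^1)^*\le S(N',V')/(2n)$. By (S3), $\E\|\Delta^1\|_2^2\le n$. Also, for a unit vector $x$, the $L^2$-norms of $\Delta^*x$ and $(\Delta^0)^*x$ are at most $1$ and differ by at most $\sqrt{\mu/(2n)}$. Thus
$$
R_0:=\E\,\Delta\Delta^*-\Theta\quad\text{satisfies}\quad\|R_0\|\le\sqrt{2\mu/n}.
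$$

Next, $\ip{N'(Z)}\Delta=\ip{T(1-T^*T)Z}{\Delta^0}$ and
$$
\|T(1-T^*T)Z\|_2^2\le V'(Z)-\|TZ\|_2^2=Q(Z).
$$
Hence the functional $Z\mapsto\ip{N'(Z)}\Delta$ vanishes on $\ker Q$ and has variance at most $Q(Z)/(2n)$. The identity in (i) therefore holds with $R=R_0+R_1+R_2$, where
$$
R_1=2\sum_\alpha\ip{N'(Z_\alpha)}\Delta A_\alpha,\qquad R_2=\sum_\alpha\big(\ip\Delta{A_\alpha\Delta}-\E\ip\Delta{A_\alpha\Delta}\big)A_\alpha.
$$
By (G3), $\E\|R_1\|\lesssim\sqrt{\ell\lambda/n}$. Let $\Delta'$ be an independent copy of $\Delta$. Given $\Delta$, the vector $(\ip{A_\alpha\Delta}{\Delta'})_\alpha$ has covariance at most $\gamma(\Delta)^2I/(2n)$. By (G6), (G3) and (G1),
$$
\E\|R_2\|\lesssim\sqrt{\ell\lambda/n}\;\E\gamma(\Delta)\lesssim\sqrt{\ell\mu/n}.
$$

For (ii), consider the real matrices
$$
P_1=\big(\ip{N'_\beta}{A_\alpha\Delta}\big)_{\beta,\alpha},\qquad P_2=\big(\ip{A_{\alpha'}\Delta}{A_\alpha\Delta}\big)_{\alpha',\alpha}.
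$$
By (G4) with $a=\sqrt\mu$ and $b=1$, we have $\E\|P_1\|\lesssim\sqrt{\ell\mu/n}$. By (G6), then (G4) with $a=\rho(\Delta)$ and $b=\gamma(\Delta)$, and then (G1), we also have $\E\|P_2-\E P_2\|\lesssim\sqrt{\ell\mu/n}$. Furthermore,
\begin{align*}
|\ip{N'(Z)}{A(Z)\Delta}|&\le\|P_1\|\sqrt{V'(Z)Q(Z)},\\
\|A(Z)\Delta\|_2^2&\geq\tr[A(Z)^2\Theta]-\big(\|R_0\|+\|P_2-\E P_2\|\big)Q(Z).
\end{align*}
Since $Q\le V'$, assertions (i)--(iii) now follow from (G1) and Markov's inequality.
\end{proof}

We fix $c_0>0$ such that $C_0^2\sqrt{18c_0}\le1/100$, and put
$$
\lambda=c_0n/\ell^2,\qquad C_1=\max\{4/c_0,\,4C_0^2\},\qquad\tau=C_1n\ell^2.
$$

\begin{defi}\label{stabledef}
Let $\mc L\subset\mc H_f$. A matrix $X\in\mb C^{f\times n}$ is a {\it stable solution} for $\mc L$ if $XX^*\in\mc C(\mc L)$, $\|X\|_2^2=f$, and there are $M\in\mb C^{f\times n}$ and $0\le B\le I$ such that
\begin{gather}
\|BZB\|_2\le2\|BZX\|_2,\qquad Z\in\mc L,\label{stab}\\
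\|M\|_2^2=\tr[I-B^2]\le\tau,\qquad\|X-M\|^2\le C_1\ell h.\label{size}
\end{gather}
\end{defi}

\begin{theor}\label{stablethm}
Suppose that $\mc L\subset\mc H_f$, $\dim\mc L\le n^2$, and $I\in\mc C(\mc L)$. For every $H\in\mc H_f$ there is a stable solution $X$ with $\ip H{XX^*}=\tr H$.
\end{theor}

\begin{proof}
Apply Proposition \ref{scaling} to $\mc L'=\mc L+\mb RI+\mb RH$. In this proof $Z$ ranges over $\mc L'$. Put $\mu=18C_0^2\ell\lambda$, so that $\vartheta\le1/100$ in Lemma \ref{step}.

We start with $Y_0=0$ and $\Theta_0=\frac34I$, and write $N_t(Z)=N(Z)+A(Z)Y_t$. At step $t\geq0$ we apply Lemma \ref{step} with $N'=2^tN_t$, $\Theta=\Theta_t$, and any traceless $\Xi=\Xi_t$ of norm at most $1/4$. The choice $\Xi_t=0$ is enough here; other choices will be used in Proposition \ref{projection}. We pick an outcome $\Delta_t$ satisfying (i)--(iii), let $R_t$ be the matrix in (i), and set
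$$
Y_{t+1}=Y_t+2^{-t}\Delta_t,\qquad\Theta_{t+1}=\tfrac34I-4R_t.
$$
Note that $0.71\,I\le\Theta_t\le0.79\,I$.

We check by induction that the lemma applies at every step and that
\begin{equation}\label{lower}
\|N_t(Z)\|_2^2\geq V(Z)/2,\qquad t\geq1.
\end{equation}
For $t=0$ the lemma applies by Proposition \ref{scaling}(iii), and (ii) gives $\|N_1(Z)\|_2^2\geq(\frac34-\vartheta)V(Z)$. Suppose that \eqref{lower} holds up to some $t\geq1$. Then $V'\geq4^tV/2$ at step $t$. By (S1), (S2) and (iii),
$$
\|S(N',V')\|\le2\|S(N_t,V)\|\le2\Big(\sqrt\lambda+\sum_{j<t}2^{-j}\rho(\Delta_j)\Big)^2\le\mu,
$$
so the lemma applies. Moreover, $Q(Z)\le2\|N_t(Z)\|_2^2$ and $V'(Z)\le2\cdot4^t\|N_t(Z)\|_2^2$. Hence (ii) gives
$$
\|N_{t+1}(Z)\|_2^2\geq(1-2^{1-t}\vartheta)\|N_t(Z)\|_2^2.
$$
Since $(\frac34-\vartheta)(1-2\vartheta)\geq\frac12$, this proves \eqref{lower} for $t+1$.

By (i) and induction,
$$
2\ip{N(Z)}{Y_t}+\ip{Y_t}{A(Z)Y_t}+4^{-t}\ip{A(Z)}{\Theta_t+\tfrac14I}=\tr A(Z).
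$$
By (iii), $Y_t$ converges to a matrix $Y$ with $\|Y\|\le2C_0\sqrt{\ell h}$. Put $X=M+BY$. The last identity and Proposition \ref{scaling}(i) give
$$
\ip Z{XX^*}=\ip Z{MM^*+B^2}=\tr Z,\qquad Z\in\mc L'.
$$
Thus $XX^*\in\mc C(\mc L)$, $\|X\|_2^2=f$, and $\ip H{XX^*}=\tr H$. In the limit, \eqref{lower} becomes
\begin{equation}\label{lowerlimit}
\|BZX\|_2^2\geq V(Z)/2,
\end{equation}
which implies \eqref{stab}. Finally, \eqref{size} follows from Proposition \ref{scaling}(ii) and the bound on $\|Y\|$.
\end{proof}

\begin{cor}\label{sample}
Under the assumptions of Theorem \ref{stablethm}, there are $p\lesssim n\ell^3+h\ell^2$ stable solutions $X_1,\ldots,X_p$ such that
$$
\tfrac14I\le\frac1{2p}\sum_{k=1}^pX_kX_k^*\le\tfrac34I.
$$
\end{cor}

\begin{proof}
The matrices $XX^*$ with $X$ stable form a compact set. By Theorem \ref{stablethm}, no hyperplane strictly separates this set from $I$. Hence there is a random stable solution with $\E XX^*=I$. By \eqref{size}, $\|XX^*\|\le\theta:=2\tau+2C_1\ell h$.

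The matrix Chernoff inequality \cite[Theorem 5.1.1]{tropp} implies that the average of $p$ independent positive $f\times f$ matrices of mean $I$ and norm at most $\theta$ lies between $\frac12I$ and $\frac32I$ with probability at least $1-2fe^{-p/(10\theta)}$. This is positive for some $p\lesssim\theta\ell$.
\end{proof}

Condition \eqref{stab} allows us to deform a solution without leaving the cone.

\begin{lemma}\label{chart}
Let $X$ be a stable solution, with $B$ as in Definition \ref{stabledef}, and let $\mc U=\{BZX\,|\,Z\in\mc L\}$. For $\eta\perp\mc U$ with $\|\eta\|_2\le1/8$ there is $G(\eta)\in\mc C(\mc L)$, of rank at most $n$ and continuous in $\eta$, such that
$$
\|G(\eta)-XX^*-B\eta X^*-X\eta^*B\|\le6\sqrt f\,\|\eta\|_2^2.
$$
\end{lemma}

\begin{proof}
Define $\omega(w,w')\in\mc U$ by $\ip{BZX}{\omega(w,w')}=\frac12\ip w{BZBw'}$ for all $Z\in\mc L$. By \eqref{stab}, this is a well-defined symmetric bilinear map of norm at most $1$. Let $w=\eta-\omega(w,w)$ as in Remark \ref{contraction}. Then $2\ip{BZX}w+\ip w{BZBw}=0$, so that $G(\eta)=(X+Bw)(X+Bw)^*$ belongs to $\mc C(\mc L)$. The error is at most $2\|X\|\|w-\eta\|_2+\|w\|_2^2\le6\sqrt f\,\|\eta\|_2^2$.
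\end{proof}

\section{Decompositions of positive matrices}\label{decomp}

In the next two propositions, $\mc L\subset\mc H_f$, $\dim\mc L\le n^2$, and $I\in\mc C(\mc L)$.

\subsection{Halving the rank}

We first approximate $I$ very closely by a sum of elements of rank at most $n$. Deformations of stable solutions absorb the error in most directions. The few remaining directions are absorbed by a matrix of small rank, found with Lemma \ref{fp}.

\begin{prop}\label{halving}
If $f\geq144\tau$, then $I$ is the sum of an element of $\mc C(\mc L)$ of rank at most $f/2$ and of $O(n\ell^4+h\ell^3)$ elements of $\mc C(\mc L)$ of rank at most $n$.
\end{prop}

\begin{proof}
Take $X_1,\ldots,X_p$ from Corollary \ref{sample}, with the associated $M_k$, $B_k$, $\mc U_k$ and $G_k(\cdot)$ of Definition \ref{stabledef} and Lemma \ref{chart}. Put $T_0=\frac1{2p}\sum_kX_kX_k^*$ and $\delta=f^{-3}$.

The matrix $I-T_0-\delta I\in\mc C(\mc L)$ is positive definite. By Corollary \ref{sample} and Remark \ref{whiten}, from any positive definite $P\in\mc C(\mc L)$ we can subtract $O(n\ell^3+h\ell^2)$ elements of $\mc C(\mc L)$ of rank at most $n$ and leave a remainder between $\frac14P$ and $\frac34P$. After $O(\ell)$ repetitions we obtain
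\begin{equation}\label{approx}
I=T_0+T_1+E,\qquad\delta I\le E\le2\delta I,
\end{equation}
where $T_1$ is a sum of $O(n\ell^4+h\ell^3)$ such elements.

Equip $\bigoplus_k\mc U_k^\perp$ with the Euclidean norm $|\eta|^2=\frac1p\sum_k\|\eta_k\|_2^2$, and define a linear map from this space to $\mc H_f$ by
$$
\Psi\eta=\frac1{2p}\sum_k\big(B_k\eta_kX_k^*+X_k\eta_k^*B_k\big).
$$
The $k$th component of $\Psi^*H$ is the projection of $B_kHX_k$ onto $\mc U_k^\perp$. If $(U_{ki})_i$ is an orthonormal basis of $\mc U_k$, then
$$
|\Psi^*H|^2=\frac1p\sum_k\|HX_k\|_2^2-\Lambda(H)\geq\tfrac12\|H\|_2^2-\Lambda(H),
$$
where
$$
\Lambda(H)=\frac1p\sum_k\Big(\|(I-B_k^2)^{1/2}HX_k\|_2^2+\sum_i\ip{B_kU_{ki}X_k^*}H^2\Big).
$$
We estimate the trace of the positive form $\Lambda$ by summing over an orthonormal basis of $\mc H_f$. For such a basis, $\sum_HHPH=(\tr P)I$. Thus, for each $k$, the first term contributes $\tr[I-B_k^2]\,\|X_k\|_2^2\le\tau f$. The second contributes at most
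$$
\sum_i\|U_{ki}X_k^*\|_2^2\le2\sum_i\|U_{ki}M_k^*\|_2^2+2n^2\|X_k-M_k\|^2\le4\tau f+2C_1\ell nf\le6\tau f.
$$
Here we used \eqref{size} and the fact that the real linear map $U\mapsto UM_k^*$ on $\mb C^{f\times n}$ has squared Hilbert--Schmidt norm $2f\|M_k\|_2^2$. Hence $\Lambda$ has trace at most $7\tau f$, and at most $28\tau f$ of its eigenvalues exceed $1/4$.

Let $\mc N$ be the spectral subspace of $\Psi\Psi^*$ for the interval $[0,1/4)$. By the min-max principle, $\dim\mc N\le28\tau f$. Define $J=\Psi^*(\Psi\Psi^*)^{-1}$ on $\mc N^\perp$ and $J=0$ on $\mc N$. Then $J$ has norm at most $2$, and $\Psi JH=H$ for $H\perp\mc N$.

Let $\mc D=\{R\geq0\,|\,\tr R\le3\delta f\}$ and $\mc K=\{K\in\mc H_f\,|\,\|K\|\le\delta/2\}$. For $(R,K)\in\mc D\times\mc K$, put $\eta=J(E-R-K)$. Then $|\eta|\le11\delta f$, and so $\|\eta_k\|_2\le11\sqrt p\,f^{-2}\le1/8$. Define
$$
\varphi(R,K)=E-K,\qquad\psi(R,K)=\frac1{2p}\sum_kG_k(\eta_k)-T_0-\Psi\eta.
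$$
The values of $\varphi$ are positive definite and lie in $\mc D$. By Lemma \ref{chart}, $\psi$ is continuous and
$$
\|\psi(R,K)\|\le3\sqrt f\,|\eta|^2\le363f^{-1/2}\delta\le\delta/2.
$$
Lemma \ref{fp}, applied to $\mc N+\mb RI$, gives $(R,K)$ such that $E-R-K\perp\mc N$, $\psi(R,K)=K$, and
$$
\rank R\le\sqrt{28\tau f+1}\le6\sqrt{\tau f}\le f/2.
$$
For this pair $\Psi\eta=E-R-K$, and hence $\frac1{2p}\sum_kG_k(\eta_k)=T_0+E-R$. By \eqref{approx},
$$
I=R+T_1+\frac1{2p}\sum_kG_k(\eta_k).
$$
All matrices in this identity other than $R$ are orthogonal to $\mc L$, so $R\in\mc C(\mc L)$.
\end{proof}

\subsection{Projections}

When $f$ is somewhat larger than $n^2$, a single term can lower the rank by $n$. We use the matrices $\Xi_t$ to make the columns of a stable solution nearly orthogonal and of nearly equal length, and then correct them exactly.

\begin{prop}\label{projection}
If $f\geq n^2\ell^7$, then $\mc C(\mc L)$ contains an orthogonal projection of rank $n$.
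\end{prop}

\begin{proof}
We have $h\geq n\ell^7$, and therefore $\tau\lesssim h/\ell^5$. We run the construction in the proof of Theorem \ref{stablethm} with $H=0$ and keep its notation. Put $X_t=M+BY_t$. By Lemma \ref{step}(iii), $\|X_t\|\lesssim\sqrt{\ell h}$ and $\gamma(Y_t)\lesssim\sqrt\ell$. In what follows, $K$ ranges over the traceless elements of $\mc H_n$. With $b_t=\tr[B^2\Theta_t]/n\geq h/2$, the Gaussian matrix $\Delta^0_t$ of step $t$ satisfies
$$
\E\,(\Delta_t^0)^*B^2\Delta_t^0=b_t(I+\Xi_t),\qquad\E\ip{A(Z)\Delta_t^0}{\Delta_t^0K}=\tfrac1n\tr[A(Z)\Theta_t]\tr[\Xi_tK].
$$
The last quantity has absolute value at most $\sqrt h\,\|\Xi_t\|\sqrt{Q(Z)}\,\|K\|_2$.

The event in Lemma \ref{step} has probability at least $1/2$. By Markov's inequality, we can therefore choose the outcome at step $t$ so that also
\begin{gather}
\|\Delta_t^1\|_2\lesssim\sqrt n,\qquad\|(I-B^2)^{1/2}\Delta_t\|_2\lesssim\sqrt\tau,\qquad\gamma(\Delta_t^0)\lesssim\sqrt\ell,\label{e1}\\
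\|X_t^*B\Delta_t\|+\|(\Delta_t^0)^*B^2\Delta_t^0-b_t(I+\Xi_t)\|\lesssim\ell\sqrt h,\label{e2}
\end{gather}
and, for all $Z$ and $K$,
\begin{multline}\label{e3}
|\ip{N(Z)}{\Delta_tK}|+|\ip{A(Z)Y_t}{\Delta_tK}|+|\ip{A(Z)\Delta_t^0}{\Delta_t^0K}|\\
\lesssim\big(\ell\sqrt n+\sqrt h\,\|\Xi_t\|\big)\sqrt{V(Z)}\,\|K\|_2.
\end{multline}
Indeed, the bounds \eqref{e1} hold in expectation by Lemma \ref{step}, domination, and (G1). For \eqref{e2} we use (G2), preceded by (G6) and followed by (G1) for the second term. For \eqref{e3} we use (G5). In the first two terms we have $b=1$ and $b=\gamma(Y_t)$. In the third we subtract the mean computed above and apply (G6), after which $b=\gamma(\Delta_t^0)$.

Let $D_t$ be the traceless part of $X_t^*X_t$. By \eqref{e1} and Lemma \ref{step}(iii), the matrices $\Delta_t^*B^2\Delta_t$ and $(\Delta_t^0)^*B^2\Delta_t^0$ differ by $O(\sqrt{n\ell h})=O(h/\ell^3)$. Since also $\ell\sqrt h\le h/\ell^3$, \eqref{e2} gives
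\begin{equation}\label{gram}
D_{t+1}=D_t+4^{-t}b_t\Xi_t+O\big(2^{-t}\ell\sqrt h+4^{-t}h/\ell^3\big).
\end{equation}
Let $t_0$ be the largest integer with $2^{t_0}\le\sqrt h/\ell^2$. We choose
$$
\Xi_t=-4^tD_t/b_t\quad\text{for }t\le t_0,\qquad\Xi_t=0\quad\text{for }t>t_0.
$$
We have $\|\Xi_0\|\lesssim\tau/h$. For $1\le t\le t_0$, the first two terms on the right of \eqref{gram} cancel at step $t-1$, so that $\|\Xi_t\|\lesssim2^t\ell/\sqrt h+\ell^{-3}$. Thus $\|\Xi_t\|\lesssim1/\ell$ for all $t$, and these choices are admissible. Summing the errors in \eqref{gram} over $t\geq t_0$, we find that the resulting stable solution $X=M+BY$ satisfies
\begin{equation}\label{almost}
X^*X=hI+D,\qquad\|D\|\lesssim\ell^3.
\end{equation}

Next we show that the matrices $BZX$ and $BXK$ are nearly orthogonal. The bilinear form $(W,W')\mapsto\ip{A(Z)W}{W'K}$ is symmetric. Hence
$$
\ip{A(Z)\Delta_t}{\Delta_tK}-\ip{A(Z)\Delta_t^0}{\Delta_t^0K}=-\ip{A(Z)(\Delta_t+\Delta_t^0)}{\Delta_t^1K},
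$$
which is $O\big(\sqrt{\ell nQ(Z)}\,\|K\|_2\big)$ by \eqref{e1} and Lemma \ref{step}(iii). For the same reason,
$$
\ip{BZX}{YK}=\sum_{t\geq0}\Big(2^{-t}\ip{N(Z)+2A(Z)Y_t}{\Delta_tK}+4^{-t}\ip{A(Z)\Delta_t}{\Delta_tK}\Big).
$$
By \eqref{e3} and \eqref{lowerlimit}, this sum is $O\big(\ell^{-1}\sqrt h\,\|BZX\|_2\|K\|_2\big)$. Moreover, \eqref{e1} and $\|M\|_2^2\le\tau$ give $\|X-Y\|_2+\|BX-Y\|_2\lesssim\sqrt\tau$. Together with \eqref{almost}, these bounds yield
$$
|\ip{BZX}{BXK}|\lesssim\ell^{-1}\sqrt h\,\|BZX\|_2\|K\|_2,\qquad\|BXK\|_2\geq\tfrac12\sqrt h\,\|K\|_2.
$$
Since $n$ is large, it follows that
\begin{equation}\label{joint}
\|BZX\|_2+\sqrt h\,\|K\|_2\lesssim\|BZX+BXK\|_2.
\end{equation}

Let $\mc U'$ be the space of all $U=BZX+BXK$ with $Z\in\mc L$. Define $\eta\in\mc U'$ and $\omega(w,w')\in\mc U'$ by
$$
\ip U\eta=-\tfrac12\ip KD,\qquad\ip U{\omega(w,w')}=\tfrac12\ip w{BZBw'}+\tfrac12\ip{Bw}{Bw'K}.
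$$
By \eqref{joint} and \eqref{stab}, both are well defined, $\omega$ is a symmetric bilinear map of norm $O(1)$, and
$$
\|\eta\|_2\lesssim\|D\|_2/\sqrt h\lesssim\ell^3\sqrt{n/h}\le\ell^{-1/2}.
$$
Remark \ref{contraction} gives $w=\eta-\omega(w,w)$ with $\|w\|_2\le1$. Put $X'=X+Bw\ne0$. Pairing the equation for $w$ with $BZX$ gives $\ip Z{X'X'^*}=0$, and pairing it with $BXK$ gives $\ip K{X'^*X'}=0$. Thus $X'^*X'$ is a positive multiple of $I$, and $X'X'^*\in\mc C(\mc L)$ is a positive multiple of a projection of rank $n$.
\end{proof}

We now drop the standing assumptions on $n$ and $f$.

\begin{theor}\label{general}
There is an absolute constant $C$ such that, for all $n,f\in\mb N$,
$$
\kappa(n,f)\le\frac fn+C\Big(\frac f{n^2}+n\log^{10}(2n)\Big),\qquad\kappa(n,n^2)\le Cn\log^5(2n).
$$
\end{theor}

\begin{proof}
For $n\le n_0$, both bounds follow from Lemma \ref{easy}(a) if $C$ is large. Let $n>n_0$. We use Remark \ref{whiten} before each of the reductions below.

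Suppose that $f\le n^5$. Apply Proposition \ref{halving} until the rank is less than $144\tau$, and finish with Lemma \ref{easy}(a). There are $O(\ell)$ rounds and the ranks decrease geometrically, so
\begin{equation}\label{crude}
\kappa(n,f)\lesssim n\ell^5+\ell^3f/n,\qquad f\le n^5.
\end{equation}
This proves the second bound. We can also begin by applying Proposition \ref{projection} as long as the rank is at least $n^2\ell^7$. Each application uses one term and lowers the rank by $n$. Applying \eqref{crude} to the remainder gives
$$
\kappa(n,f)\le f/n+O(n\ell^{10}),\qquad f\le n^5.
$$

Finally, let $f>n^5$, and let $k$ be the least integer with $2^{-k}f\le n^4$. After $k$ rounds of Lemma \ref{easy}(b), we have $2^k<2f/n^4$ elements of rank at most $2^{-k}f+2n\le n^5$. Hence
$$
\kappa(n,f)\le f/n+O(2^kn\ell^{10})\le f/n+O(f/n^2),
$$
as required.
\end{proof}

\section{Decompositions of quantum channels}\label{quantum}

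The Choi matrix of a linear map $\Phi:M_n\to M_m$ is $\sum_{i,j}E_{ij}\otimes\Phi(E_{ij})$, where the $E_{ij}$ are the matrix units. The map is a channel if and only if this matrix is positive and its partial trace over the second factor is $I$ \cite{choi}. The rank of this matrix is the Choi rank of $\Phi$.

\begin{theor}\label{channels}
Let $C$ be the constant of Theorem \ref{general}. Every channel $M_n\to M_m$ of Choi rank $f$ is a convex combination of at most
$$
\frac fn+C\Big(\frac mn+n\log^{10}(2n)\Big)
$$
generalized extreme channels. Moreover, for all $n,m,d\in\mb N$,
$$
m\le c(n,m)\le m+C\Big(\frac mn+n\log^{10}(2n)\Big),\qquad d\le c(d,d)\le Cd\log^5(2d).
$$
\end{theor}

\begin{proof}
The space $\mc L=\{Y\otimes I\,|\,Y\in\mc H_n,\ \tr Y=0\}$ has dimension $n^2-1$. The nonzero elements of $\mc C(\mc L)$ are exactly the positive multiples of Choi matrices of channels. If a Choi matrix of a channel is a sum of such elements, then the coefficients add up to $1$, as one sees by taking the trace. Since $f\le nm$, the upper bounds follow from Theorem \ref{general}. The lower bounds hold because the completely depolarizing channel has Choi rank $nm$.
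\end{proof}

\begin{cor}
(a) If $n\to\infty$ and $m/(n\log^{10}n)\to\infty$, then $c(n,m)/m\to1$.

(b) The weak Ruskai--Audenaert conjecture holds for every channel $M_n\to M_m$ whose Choi rank is at most $nm-C\big(m+n^2\log^{10}(2n)\big)$.
\end{cor}

\begin{ex}
Let $\varrho$ be a state on $\mb C^{d_1}\otimes\mb C^{d_2}$ and put $n=\lceil(d_1^2+d_2^2)^{1/2}\rceil$. Requiring both marginals of a matrix to be proportional to those of $\varrho$ imposes at most $d_1^2+d_2^2-2\le n^2$ linear conditions. Also, $\rank\varrho\le n^2$. By Theorem \ref{general}, $\varrho$ is a mixture of $O(n\log^5n)$ states of rank at most $n$, each with the same two marginals as $\varrho$. In particular, every unital channel on $M_d$ is a mixture of $O(d\log^5(2d))$ unital channels of Choi rank at most $\lceil\sqrt2\,d\rceil$.
\end{ex}

\section{Conclusions and discussion}

We have determined the number of generalized extreme channels needed to represent an arbitrary channel up to a factor polylogarithmic in $n$ whenever $m\geq n$. When $n\to\infty$ and $m$ grows faster than $n\log^{10}n$, the factor is $1+o(1)$. The proof uses only the number of linear constraints, so the bounds are uniform up to the boundary of the set of channels.

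The exact conjecture remains open. Our error term comes from the last part of the decomposition, where the rank is too small for Proposition \ref{projection}. Once the rank is of order $n\log^2n$, we remove only one dimension per term, and this is why the bound is far from $m$ when $n$ is much larger than $m$. An improvement there may require the tensor product form of the constraints. For the strong form one would also have to replace the geometrically decreasing weights used to obtain \eqref{approx}.

\section*{Appendix: Gaussian estimates}

We use the notation and assumptions introduced before Lemma \ref{step}. If $R=\sum_kg_kR_k$, with fixed complex $d_1\times d_2$ matrices $R_k$ and independent real standard normal variables $g_k$, then by \cite[Theorem 4.1.1]{tropp}
\begin{equation}\label{series}
\E\|R\|\le\sqrt{2v\log(d_1+d_2)},\qquad v=\max\{\|\E RR^*\|,\,\|\E R^*R\|\}.
\end{equation}

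\begin{lemma}\label{gauss}
Let $\Delta\in\mb C^{f\times n}$ be dominated. Let $W_1,\ldots,W_k\in\mb C^{f\times n}$, $k\le2n^2$, satisfy $\sum_jW_jW_j^*\le a^2I$ and $\|\sum_jy_jW_j\|_2\le b\|y\|_2$ for all $y\in\mb R^k$. Let $(K_i)$ be an orthonormal basis of $\mc H_n$. Then the following hold.
\begin{itemize}
\item[{\rm(G1)}] $\E\|\Delta\|\lesssim\sqrt{\ell h}$, $\ \E\gamma(\Delta)\lesssim\sqrt\ell$, and $\E\rho(\Delta)\lesssim\sqrt{\ell\lambda}$.
\item[{\rm(G2)}] $\E\|W^*\Delta\|\lesssim\sqrt\ell\,\|W\|$ for every $W\in\mb C^{f\times n}$.
\item[{\rm(G3)}] $\E\|\sum_\alpha\xi_\alpha A_\alpha\|\lesssim\sigma\sqrt{\ell\lambda}$ for every centered real Gaussian vector $\xi$ with covariance at most $\sigma^2I$.
\item[{\rm(G4)}] $\E\|(\ip{W_j}{A_\alpha\Delta})_{j,\alpha}\|\lesssim\sqrt{\ell/n}\,(a+b\sqrt\lambda)$.
\item[{\rm(G5)}] $\E\|(\ip{W_j}{\Delta K_i})_{j,i}\|\lesssim b\sqrt{\ell n}$.
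\item[{\rm(G6)}] If $\Delta'$ is an independent copy of $\Delta$ and $\beta$ is a symmetric real bilinear map into a normed space, then $\E\|\beta(\Delta,\Delta)-\E\beta(\Delta,\Delta)\|\le2\E\|\beta(\Delta,\Delta')\|$.
\end{itemize}
\end{lemma}

\begin{proof}
All matrix sizes below are polynomial in $n$, so the logarithm in \eqref{series} is $O(\ell)$. If $R$ is a real linear function of $\Delta$, then $\E RR^*$ and $\E R^*R$ can only increase when $\Delta$ is replaced by $\Gamma$. It remains to compute these two matrices in each case.

(G1) For $R=\Gamma$ they are $I$ and $hI$. The number $\gamma(\Gamma)$ is at most the norm of the matrix whose columns are the vectorized $A_\alpha\Gamma$. For this matrix they are $\frac1n\sum_\alpha A_\alpha^2\otimes I\le I$ and $I$. The number $\rho(\Gamma)$ is the norm of the block row $(A_\alpha\Gamma)_\alpha$, for which they are $\sum_\alpha A_\alpha^2\le\lambda I$ and $I/n$.

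(G2) For $R=W^*\Gamma$ they are $W^*W$ and $n^{-1}\|W\|_2^2I\le\|W\|^2I$.

(G3) Here $R$ is Hermitian and $\E R^2\le\sigma^2\sum_\alpha A_\alpha^2$.

(G4) For real unit vectors $x$ and $y$, put $A_x=\sum_\alpha x_\alpha A_\alpha$ and $W_y=\sum_jy_jW_j$. Then
$$
\E\|Rx\|_2^2\le\frac1{2n}\sum_j\|A_xW_j\|_2^2\le\frac{a^2}{2n},\qquad\E\|R^*y\|_2^2\le\frac1{2n}\sum_\alpha\|A_\alpha W_y\|_2^2\le\frac{\lambda b^2}{2n}.
$$

(G5) For real unit vectors $x$ and $y$, the variable $y^*Rx=\ip{W_y\sum_ix_iK_i}\Delta$ has variance at most $b^2/(2n)$. Both dimensions of $R$ are at most $2n^2$, so $v\le nb^2$.

(G6) By Jensen's inequality, the left side is at most
$$
\E\|\beta(\Delta,\Delta)-\beta(\Delta',\Delta')\|=\E\|\beta(\Delta+\Delta',\Delta-\Delta')\|.
$$
The matrices $(\Delta\pm\Delta')/\sqrt2$ are again independent copies of $\Delta$, which proves the claim.
\end{proof}

\end{document}
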